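\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Almost square integrable functions]{Algebraic curves, almost square integrable holomorphic functions and a problem of Wiegerinck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pseudoconvex domains in $\CC^n$ whose weighted Bergman spaces interpolate on every finite set, however small the positive exponent of the weight. The only obstruction is an algebraic curve lying in the domain up to finitely many points. In particular, every pseudoconvex domain which is not swept out by such curves carries infinitely many linearly independent holomorphic functions that are square integrable up to an arbitrarily small loss. More generally, the exponent $n$ in the H\"ormander--Bombieri--Skoda theorem is replaced, up to such a loss, by the largest dimension of an exceptional algebraic variety through the given point. A criterion for Fock spaces follows. Examples show that the exponent is optimal and that the loss is necessary.
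\end{abstract}
\maketitle

\section{Introduction}

For a domain $D\subset\CC^n$ let $L_h^2(D)$ be its Bergman space. Put
\begin{equation}
\sigma(z):=1+|z|^2,\qquad \delta(z):=\min\{\dist(z,\CC^n\setminus D),\ \sigma(z)^{-1/2}\},
\end{equation}
and define \textit{the weighted Bergman spaces}
\begin{equation}
L^2_{h,\alpha}(D):=\Big\{f\in\OO(D):\int_D|f|^2\delta^\alpha\,d\lambda<\infty\Big\},\quad \alpha\geq0,
\end{equation}
where $\lambda$ is the Lebesgue measure. A space of functions \textit{interpolates} on a finite set $S$ if it contains an extension of every function on $S$.

For $n=1$ the space $L_h^2(D)$ is non-trivial exactly when $\CC\setminus D$ is not polar, and it is then infinite dimensional (see \cite{Car 1967}, \cite{Wie 1984}). Wiegerinck's problem asks whether the second statement holds for pseudoconvex domains in $\CC^n$. Partial positive answers were given in \cite{Juc 2012}, \cite{Gal-Har-Her 2017} and \cite{Pfl-Zwo 2017}. B\l ocki and Zwonek \cite{Blo-Zwo 2018} obtained others from the higher dimensional Suita inequality and from hypotheses on the pluricomplex Green function. Recently Yuan \cite{Yua 2026} showed that the general answer is negative. For $L^p$ versions of the problem see \cite{Bha-Nan 2025} and \cite{Bha-Gan-Nan 2026}.

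Behind this problem lies a more basic one: which unbounded pseudoconvex domains carry many holomorphic functions of small growth? The classical result valid for all of them is the theorem of H\"ormander, Bombieri and Skoda \cite{Bom 1970}, \cite{Sko 1977}. It gives $f\not\equiv0$ with
\begin{equation}\label{eq:HBS}
\int_D|f|^2\sigma^{-n-\varepsilon}\,d\lambda<\infty,
\end{equation}
which is very far from $f\in L^2_h(D)$.

We show that this gap is caused only by algebraic subvarieties. Suppose that no algebraic curve $C$ with $C\setminus D$ finite passes through $w\in D$. Then \textit{for every $\alpha>0$} there is an $f\in\OO(D)$ with
\begin{equation}\label{eq:intro}
f(w)=1,\qquad\int_D|f|^2\delta^{\alpha}\,d\lambda<\infty.
\end{equation}
Moreover, $L^2_{h,\alpha}(D)$ interpolates on every finite set of such points, so it is infinite dimensional as soon as there are infinitely many of them. Nothing is assumed about the boundary or the Green function. If one keeps only the curves along which $1/\delta$ grows polynomially, the condition becomes necessary and sufficient (Theorem~\ref{thm:criterion}). In particular, if the spaces $L^2_{h,\alpha}(D)$ interpolate on all finite sets for one $\alpha$, however large, then they do so for all $\alpha>0$.

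These statements follow from Theorem~\ref{thm:main}, which allows an arbitrary plurisubharmonic weight. Up to an arbitrarily small loss, it replaces $n$ in \eqref{eq:HBS} by the largest dimension of an exceptional algebraic variety through $w$. For entire functions it yields a criterion in terms of the Riesz mass of the weight on algebraic curves (Corollary~\ref{cor:fock}). The results concern positive exponents: \eqref{eq:intro} is false for $\alpha=0$, and we do not settle the unweighted problem of Wiegerinck for balanced domains (see Section~\ref{sec:sharp}).

The proof shrinks the non-integrability set of a weight step by step. This method is due to Angehrn and Siu \cite{Ang-Siu 1995}. Takayama applied it to weakly $1$-complete manifolds \cite{Tak 1998} and to varieties with large fundamental group \cite{Tak 1999}, and these are the closest earlier works known to us. Here we run it in an algebra of functions of finite order. The main point is that a subvariety on which this algebra is small must be algebraic and must lie in $D$ up to a proper algebraic subset (Proposition~\ref{prop:algebraic}).

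\section{Exceptional varieties and the main theorem}

Throughout, $D\subset\CC^n$ is a pseudoconvex domain and $\phi\not\equiv-\infty$ is plurisubharmonic on $D$. The Lelong number of $\phi$ at $w$ is denoted by $\nu(w)$. Constants $C$ and $N$ may change from line to line.

Let $X\subset\CC^n$ be an irreducible algebraic variety and let $P$ be a polynomial which does not vanish identically on $X$. Put $X_P:=X\setminus\{P=0\}$. A function $g\geq0$ on $X_P$ has \textit{polynomial growth} if $g\leq C(\sigma+1/|P|)^N$ for some $C,N$. This property persists when $P$ is replaced by a multiple of $P$.

We call $X$ \textit{exceptional} (for $D$ and $\phi$) if there are
\begin{itemize}
\item a polynomial $P$ as above with $X_P\subset D$,
\item a function $s\in\OO(D)$ which is not identically zero on $X_P$,
\item a function $g$ of polynomial growth on $X_P$,
\end{itemize}
such that
\begin{equation}\label{eq:exceptional}
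1/\delta\leq g\quad\text{and}\quad e^{\phi}\leq g|s|^2\quad\text{on }X_P.
\end{equation}
For $\phi=0$ the second inequality may be dropped. Note that an exceptional curve lies in $D$ up to finitely many points.

For $w\in D$ let $d(w)$ be the largest dimension of an exceptional variety containing $w$. Any two points of an irreducible variety lie on an irreducible curve in it. Hence $d(w)=0$ if and only if no exceptional curve passes through $w$. For $d=0,\ldots,n$ put
\begin{equation}
E_d:=\{w\in D:\nu(w)=0,\ d(w)\leq d\}.
\end{equation}

We call $\phi$ \textit{moderate} if it is finite and there is a $C\geq1$ such that $|\phi(\zeta)-\phi(z)|\leq C$ whenever $z\in D$ and $|\zeta-z|\leq\delta(z)^C/2$. Examples are $\phi=0$, uniformly H\"older continuous functions, and $C^1$ functions whose gradient is bounded by a power of $1/\delta$. For moderate $\phi$ we have $\nu\equiv0$.

By a \textit{space of type $d$} we mean either of the following:
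\begin{equation}\label{eq:typep}
\Big\{f\in\OO(D):\int_D|f|^pe^{-p\phi/2}\sigma^{-t}d\lambda<\infty\Big\},
\end{equation}
where $0<p<2$ and $t>n-(n-d)p/2$; or, if $\phi$ is moderate,
\begin{equation}\label{eq:type2}
\Big\{f\in\OO(D):\int_D|f|^2e^{-\phi}\sigma^{-d}\delta^\alpha d\lambda<\infty\Big\},
\end{equation}
where $\alpha>0$. The lower bound for $t$ tends to $d$ as $p\to2$.

\begin{theorem}\label{thm:main}
Let $\HH$ be a space of type $d$.
\begin{enumerate}
\item[(i)] For every $w\in E_d$ there is an $f\in\HH$ with $f(w)=1$.
\item[(ii)] If $d<n$ and $E_d$ is not contained in a proper analytic subset of $D$, then $\HH$ is infinite dimensional.
\item[(iii)] If $d=0$, then $\HH$ interpolates on every finite subset of $E_0$.
\end{enumerate}
\end{theorem}

For a plurisubharmonic function $u$ let $\NN(u)$ be the set of points near which $e^{-u}$ is not integrable. Besides resolution of singularities, the proof uses the following known results. In them $u$ is plurisubharmonic on a pseudoconvex domain $\Omega\subset\CC^n$ and $\varepsilon>0$.
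\begin{itemize}
\item[(H)] If $\beta$ is a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with $\int|\beta|^2e^{-u}d\lambda<\infty$, then $\beta=\bar\partial v$ for some $v$ with $\int_\Omega|v|^2e^{-u}\sigma^{-\varepsilon}d\lambda<\infty$ (H\"ormander, see \cite{Dem 2012}).
\item[(BS)] If $x\in\Omega\setminus\NN(u)$, there is a $G\in\OO(\Omega)$ with $G(x)=1$ and $\int_\Omega|G|^2e^{-u}\sigma^{-n-\varepsilon}d\lambda<\infty$ (\cite{Bom 1970}, \cite{Sko 1977}).
\item[(OT)] If $L$ is an affine subspace of codimension $r\geq1$, then every $h\in\OO(\Omega\cap L)$ has an extension $H\in\OO(\Omega)$ with
\[
\int_\Omega\frac{|H|^2e^{-u}}{(1+\dist(\cdot,L)^2)^{r+1}}\,d\lambda\leq C_n\int_{\Omega\cap L}|h|^2e^{-u}d\lambda_L
\]
(\cite{Ohs-Tak 1987}, \cite{Dem 2000}).
\item[(S)] If the Lelong number of $u$ at $w$ is zero, then $w\notin\NN(qu)$ for every $q>0$ (\cite{Sko 1972}).
\item[(DK)] Suppose that plurisubharmonic functions $u_j$ converge to $u$ in $L^1_{loc}$, that $w\notin\NN(u)$ and that $0<c<1$. Then there is a neighborhood of $w$ which is disjoint from $\NN(cu_j)$ for all large $j$ (\cite{Dem-Kol 2001}).
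\end{itemize}

\section{Functions of finite order}

Consider the finite measure $d\mu:=\sigma^{-n-1}d\lambda$. For integers $k\geq1$ put
\begin{equation}
R_k:=\Big\{F\in\OO(D):\int_D\big(|F|^{2/k}e^{-\phi}\big)^{1/3}d\mu<\infty\Big\}.
\end{equation}
Each $R_k$ is a vector space. Since $|FG|^{2/(k+l)}\leq\max\{|F|^{2/k},|G|^{2/l}\}$, we have $R_kR_l\subset R_{k+l}$. We also need the normed spaces
\begin{equation}
\mathcal A:=\OO(D)\cap L^1(\mu),\qquad\mathcal B:=\OO(D)\cap L^2(e^{-\phi}\mu).
\end{equation}
Point evaluations are continuous on both. The space $\mathcal A$ contains $1,z_1,\ldots,z_n$, and the H\"older inequality gives $\mathcal A\cdot\mathcal B\subset R_1$.

If $S\subset D$ is finite and $\nu=0$ on $S$, then some $s\in\mathcal B$ has no zeros on $S$. Indeed, (S) and (BS) provide a function for each point, and we take a generic linear combination.

The second part of the next lemma uses an iteration from \cite{Ber-Pau 2010}. A similar estimate for bounded domains is in \cite{Nin-Zha-Zho 2016}.

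\begin{lemma}\label{lem:points}
There is a constant $C=C(n)$ such that for every $x\in D$ the following holds.
\begin{enumerate}
\item[(a)] If $\phi(x)>-\infty$, there is a $G\in\mathcal B$ with $G(x)=1$ and $\|G\|^2\leq C\sigma(x)^{n+1}e^{-\phi(x)}$.
\item[(b)] If $D\neq\CC^n$, there is an $H\in\mathcal A$ with $|H(x)|=1/\dist(x,\partial D)$ and $\|H\|\leq C\sigma(x)^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1+|z-x|^2\leq2\sigma(x)\sigma(z)$, so (a) follows from (OT) with $L=\{x\}$.

To prove (b), let $a\in\partial D$ be a nearest point to $x$ and let $L$ be the complex line through $x$ and $a$. Put
\[
\zeta(z):=\frac{\langle z-x,a-x\rangle}{|a-x|},\qquad h:=\frac1{\zeta-\zeta(a)}\ \text{ on }D\cap L,\qquad u:=\log(1+|\zeta|^2).
\]
The integral $I_0:=\int_L|h|e^{-u}d\lambda_L$ is bounded by an absolute constant. The weight $W:=e^{-u}(1+\dist(\cdot,L)^2)^{-n}$ is at least $(2\sigma(x)\sigma)^{-n-1}$. It therefore suffices to extend $h$ to $H\in\OO(D)$ with $\int_D|H|W\,d\lambda\leq CI_0$. For $n=1$ we take $H=h$.

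Let $n\geq2$ and let $\Omega\Subset D$ be a pseudoconvex domain containing $x$. Let $I$ be the infimum of $\int_\Omega|H|W\,d\lambda$ over all holomorphic extensions $H$ of $h|_{\Omega\cap L}$ to $\Omega$. It is finite, because $h$ extends holomorphically to $D$. Given an extension $H$, apply (OT) with the weight $u+\log|H|$. This yields an extension $H'$ with $\int_\Omega|H'|^2|H|^{-1}W\,d\lambda\leq C_nI_0$. By the Schwarz inequality,
\[
I^2\leq C_nI_0\int_\Omega|H|W\,d\lambda .
\]
Taking the infimum over $H$ we get $I\leq C_nI_0$. Now exhaust $D$ by such domains and use Montel's theorem and Fatou's lemma.
\end{proof}

For an irreducible germ $Z$ of an analytic set at $w\in D$, let $r_k(Z)\in[0,\infty]$ be the dimension of the image of $R_k$ in the local ring $\OO_{Z,w}$.

\begin{proposition}\label{prop:algebraic}
Let $\nu(w)=0$ and let $Z$ be an irreducible germ at $w$ of dimension $m\geq1$. If $r_k(Z)\leq Ck^m$ for all $k$, then $Z$ is contained in an exceptional variety of dimension $m$.
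\end{proposition}

\begin{proof}
Fix $s\in\mathcal B$ with $s(w)\neq0$. The ring $\OO_{Z,w}$ is an integral domain. Consider its elements $F/s$, $F\in R_1$. They include $1$ and the coordinates $z_j$.

No $m+1$ of these elements are algebraically independent. Otherwise their monomials of degree at most $k$, multiplied by $s^k$, would give $r_k(Z)\geq\binom{k+m+1}{m+1}$. Hence the Zariski closure $X$ of $Z$, which is irreducible, has dimension $m$, and every $F/s$ is algebraic over the function field of $X$.

Thus $Z$ is a branch of $X$ at $w$. Let $Y$ be the irreducible component of the analytic set $X\cap D$ which contains $Z$. A function in $\OO(D)$ that vanishes on $Z$ vanishes on $Y$. So the restriction of $R_1$ to $Y$ has a finite basis $F_1,\ldots,F_r$, and each $F_i/s$ satisfies on $Y\setminus\{s=0\}$ an algebraic equation with polynomial coefficients. We may assume that the leading coefficients do not vanish identically on $X$.

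Let $P$ be the product of the leading coefficients and of a polynomial which vanishes on the singular set of $X$ but not on $X$. Then $X_P$ is a connected manifold. The usual bound for the roots of a polynomial and continuity give
\[
|F_i|\leq g|s|\quad\text{on }Y\cap X_P,\qquad i=1,\ldots,r,
\]
where $g=C(\sigma+1/|P|)^N$.

The coordinates of $F|_Y$ in the basis $F_1,\ldots,F_r$ are fixed linear combinations of the values of $F$ at finitely many points. We apply this to $F=G\in\mathcal B$ and to $F=sH$ with $H\in\mathcal A$. After enlarging $C$ we obtain
\[
|G|\leq\|G\|\,g|s|,\qquad|H|\leq\|H\|\,g\qquad\text{on }Y\cap X_P.
\]
By Lemma~\ref{lem:points}, the inequalities \eqref{eq:exceptional} hold on $Y\cap X_P$ with larger $C$ and $N$.

It remains to see that $X_P\subset Y$. The set $Y\cap X_P$ is non-empty and open in $X_P$. The inequality $1/\delta\leq g$ shows that its limit points in $X_P$ lie in $D$, hence in $Y$. So it is also closed in $X_P$, and it equals $X_P$. Finally, $s$ does not vanish identically on $X_P$, since $X_P$ is dense in $Y$ and $s(w)\neq0$.
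\end{proof}

Below $\mm_w$ is the maximal ideal of the ring of holomorphic germs at $w$, and $I(Z)$ is the ideal of a germ $Z$.

\begin{lemma}\label{lem:vanishing}
Let $Z_1,\ldots,Z_q$ be irreducible germs of dimensions greater than $d$ at points $w_1,\ldots,w_q\in E_d$. For every integer $A\geq1$ there are $k\geq1$ and $F\in R_k$ such that
\[
F\in\mm_{w_i}^{Ak}+I(Z_i),\qquad i=1,\ldots,q,
\]
and $F$ does not vanish identically on at least one $Z_i$.
\end{lemma}

\begin{proof}
We may assume that $Z_1$ has the largest dimension $m$. Since $m>d(w_1)$, Proposition~\ref{prop:algebraic} shows that $r_k(Z_1)/k^m$ is unbounded. The image of $R_k$ in $\bigoplus_i\OO_{Z_i,w_i}$ has dimension at least $r_k(Z_1)$. On the other hand, by the Hilbert--Samuel estimate,
\[
\dim\bigoplus_i\OO_{Z_i,w_i}/\mm_{w_i}^{Ak}\OO_{Z_i,w_i}\leq C(Ak)^m .
\]
For a suitable $k$, some non-zero element of the image therefore maps to zero in this quotient.
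\end{proof}

\section{Weights with small sets of non-integrability}

Let $\WW$ be the class of finite sums
\begin{equation}
\psi=\sum_ic_i\log\sum_j|F_{ij}|^2,\qquad c_i>0,\quad F_{ij}\in R_{k_i},\quad\psi\not\equiv-\infty.
\end{equation}
We regard the representation as part of $\psi$ and put
\[
\|\psi\|:=\sum_ic_ik_i,\qquad M_\psi:=\max_{i,j}\big\{1,\ |F_{ij}|^{2/k_i}e^{-\phi}\big\}.
\]
Then $M_\psi^{1/3}\in L^1(\mu)$. If $\|\psi\|\leq1/2$, the function
\[
\widehat\psi:=\psi+(1-\|\psi\|)\phi
\]
is plurisubharmonic, and almost everywhere
\begin{equation}\label{eq:growth}
e^{\widehat\psi}\leq Ce^{\phi}M_\psi^{\|\psi\|}.
\end{equation}

Fix $\psi\in\WW$ and $w\in D$. By Hironaka's theorem there are a neighborhood $U$ of $w$, a proper modification $\pi:\widetilde U\to U$ with $\widetilde U$ smooth, and finitely many smooth hypersurfaces $H_l\subset\widetilde U$ with normal crossings, such that in suitable local coordinates
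\begin{equation}\label{eq:resolution}
\psi\circ\pi=\sum_lb_l\log|x_l|^2+O(1),\qquad|\det\pi'|\asymp\prod_l|x_l|^{a_l}.
\end{equation}
Here $a_l,b_l\geq0$ are numbers attached to $H_l=\{x_l=0\}$, and $a_l=b_l=0$ for the remaining coordinates. After shrinking $U$ we may assume that $w\in\pi(H_l)$ for all $l$. For $c>0$ we then have
\begin{equation}\label{eq:locus}
\NN(c\psi)\cap U=\bigcup_{cb_l\geq a_l+1}\pi(H_l).
\end{equation}
In particular, $\NN(\psi)$ is analytic. If $w\in\NN(\psi)$, there is a smallest $c(w)\in(0,1]$ with $w\in\NN(c(w)\psi)$. We call $\psi$ \textit{critical at $w$} if $w\in\NN(\psi)$ and $c(w)=1$. In that case $\NN(c\psi)\cap U=\emptyset$ for all $c<1$.

\begin{lemma}\label{lem:generators}
Let $\psi\in\WW$ with $\|\psi\|\leq1/2$, and let $S\subset D$ be a finite set on which $\nu=0$. Then $\NN(\widehat\psi)=\NN(\psi)$ near $S$. Near $S$ this set is the common zero set of finitely many functions from $R_1$.
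\end{lemma}

\begin{proof}
Since $\phi$ is locally bounded above, $\NN(\psi)\subset\NN(\widehat\psi)$. By \eqref{eq:locus} there is a $q>1$ with $\NN(q\psi)=\NN(\psi)$ near $S$. The opposite inclusion near $S$ then follows from (S) and the H\"older inequality.

By (BS), $\NN(\widehat\psi)$ is the common zero set of all $G\in\OO(D)$ with $\int_D|G|^2e^{-\widehat\psi}d\mu<\infty$. Finitely many of them suffice near $S$. They belong to $R_1$, because \eqref{eq:growth} and the H\"older inequality give
\[
\int_D(|G|^2e^{-\phi})^{1/3}d\mu\leq C\Big(\int_D|G|^2e^{-\widehat\psi}d\mu\Big)^{1/3}\Big(\int_DM_\psi^{1/4}d\mu\Big)^{2/3}<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\psi\in\WW$ be critical at $w$ and let $Z$ be an irreducible component of the germ of $\NN(\psi)$ at $w$.
\begin{enumerate}
\item[(a)] There is a constant $B_0$ with the following property. If $B\geq B_0$, $\ell\geq1$ is an integer and $g_1,\ldots,g_q\in\mm_w^\ell+I(Z)$ are not all zero, then for all small $\tau>0$
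\[
w\in\NN\Big((1-\tau)\psi+\frac B\ell\log\sum_j|g_j|^2\Big).
\]
\item[(b)] If $t>\dim Z$, then for all small $\tau>0$
\[
w\in\NN\big((1-\tau)\psi+t\log|z-w|^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $z_j\to w$ which lie on $Z$ and on no other component of $\NN(\psi)$. By \eqref{eq:locus}, after passing to a subsequence, they lift to points $y_j$ of one hypersurface, say $H_1$, with $b_1=a_1+1$. Since $\pi$ is proper, we may assume that $y_j\to y\in H_1$, where $\pi(y)=w$. The germ of $H_1$ at $y$ is irreducible, so $\pi$ maps it into one component of $\NN(\psi)$. By the choice of $z_j$ this component is $Z$. We use coordinates as in \eqref{eq:resolution}, centered at $y$.

(a) For small $r>0$ consider the region
\[
r^\ell/2<|x_1|<r^\ell,\qquad r/2<|x_l|<r\quad(l\geq2).
\]
On it $|g_j\circ\pi|\leq C(|x|^\ell+|x_1|)\leq Cr^\ell$. Hence the integral over this region of
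\[
|\det\pi'|^2\,e^{-(1-\tau)\psi\circ\pi}\Big(\sum_j|g_j\circ\pi|^2\Big)^{-B/\ell}
\]
is at least a positive constant times $r^{2\kappa}$, where
\[
\kappa=\ell\tau b_1+\sum_{l\geq2}\big(a_l+1-(1-\tau)b_l\big)-B.
\]
Put $B_0:=1+\sum_{l\geq2}(a_l+1)$. Then $\kappa\leq0$ as soon as $\ell\tau b_1\leq1$. The regions with $r=4^{-j}$ are disjoint and shrink to $y$, so the integral diverges near $y$.

(b) Let $\tau b_1<t-\dim Z$ and put $u_x:=(1-\tau)\psi+t\log|z-x|^2$. Let $m\leq\dim Z$ be the maximal rank of $\pi|_{H_1}$ near $y$. Fix $c<1$ so close to $1$ that
\[
\kappa:=b_1-c(1-\tau)b_1+m-ct\leq0.
\]
Let $y'\in H_1$ be a point near $y$ at which the rank equals $m$ and $x_l\neq0$ for $l\geq2$. Put $x:=\pi(y')$. By the rank theorem there are coordinates $(x_1,\xi,\xi')$ centered at $y'$, with $\xi\in\CC^m$, such that $\pi(0,\xi,\xi')$ does not depend on $\xi'$. Thus $|\pi-x|\leq C(|x_1|+|\xi|)$.

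For a fixed small $r_0$ and $r\to0$, the integral of $|\det\pi'|^2e^{-cu_x\circ\pi}$ over
\[
r/2<|x_1|<r,\qquad|\xi|<r,\qquad|\xi'|<r_0
\]
is at least a positive constant times $r^{2\kappa}$. Therefore $x\in\NN(cu_x)$. Such points $y'$ accumulate at $y$. Then $x\to w$ and $u_x\to u_w$ in $L^1_{loc}$, so (DK) gives $w\in\NN(u_w)$.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $d<n$, let $S\subset E_d$ be finite and non-empty, and let $0<\eta\leq1/2$. There are $\psi\in\WW$ and $w\in S$ such that
\[
\|\psi\|<\eta,\qquad S\subset\NN(\psi),\qquad\psi\text{ is critical at }w,\qquad\dim_w\NN(\psi)\leq d.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:vanishing}, applied to the germs of $\CC^n$, gives a non-zero $F\in R_k$ vanishing to order at least $Ak$ at each point of $S$. The weight $\psi=\frac n{Ak}\log|F|^2$ satisfies $S\subset\NN(\psi)$ and $\|\psi\|=n/A$. We take $A$ so large that $\|\psi\|<\eta$.

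Whenever $S\subset\NN(\psi)$, we may multiply $\psi$ by $\max_{w\in S}c(w)\leq1$. This preserves the inclusion, increases neither $\|\psi\|$ nor $\NN(\psi)$, and makes $\psi$ critical at some point of $S$. We call this operation normalization.

Assume that $\psi$ is normalized and $\|\psi\|<\eta$. Let $S_0\subset S$ be the set of points at which $\psi$ is critical. If $\dim_w\NN(\psi)\leq d$ for some $w\in S_0$, we are done. Otherwise we choose for each $w\in S_0$ an irreducible component $Z_w$ of the germ of $\NN(\psi)$ with $\dim Z_w>d$. We then choose, in this order:
\begin{itemize}
\item a constant $B$ admissible in Lemma~\ref{lem:cut}(a) for all $Z_w$;
\item an integer $A$ with $\|\psi\|+B/A<\eta$;
\item $k$ and $F\in R_k$ as in Lemma~\ref{lem:vanishing} for the germs $Z_w$, with $F\not\equiv0$ on $Z_{w_0}$, say;
\item functions $G_j\in R_1$ defining $\NN(\psi)$ near $S$, as in Lemma~\ref{lem:generators};
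\item a function $s\in R_1$ without zeros on $S$.
\end{itemize}
For small $\tau>0$ put
\[
\psi':=(1-\tau)\psi+\frac B{Ak}\log\Big(|F|^2+\sum_j|s^{k-1}G_j|^2\Big).
\]
Then $\psi'\in\WW$ and $\|\psi'\|<\eta$. Lemma~\ref{lem:cut}(a) gives $S_0\subset\NN(\psi')$. The other points of $S$ already lie in $\NN((1-\tau)\psi)$, so $S\subset\NN(\psi')$.

Near $S$ the second term of $\psi'$ is locally bounded off $\NN(\psi)\cap\{F=0\}$. Hence $\NN(\psi')\subset\NN(\psi)$ near $S$. Near $w_0$ the set $\NN((1-\tau)\psi)$ is empty, so there
\[
\NN(\psi')\subset\NN(\psi)\cap\{F=0\}.
\]
Thus the germ at $w_0$ has become strictly smaller. We normalize $\psi'$ and repeat the step.

Let $N_i$ be the total number of $i$-dimensional irreducible components of the germs of $\NN(\psi)$ at the points of $S$. Each step strictly decreases $(N_{n-1},\ldots,N_0)$ in the lexicographic order. So the procedure stops after finitely many steps.
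\end{proof}

\section{Proof of the main theorem}

\begin{lemma}\label{lem:space}
Let $\HH$ be a space of type $d$. There is an $\eta\in(0,1/2]$ such that $\HH$ contains every $f\in\OO(D)$ satisfying
\begin{equation}\label{eq:target}
\int_D|f|^2e^{-\phi}M_\psi^{-\eta}\sigma^{-d-2\eta}d\lambda<\infty
\end{equation}
for some $\psi\in\WW$.
\end{lemma}

\begin{proof}
Write $M=M_\psi$. For the space \eqref{eq:typep}, the H\"older inequality reduces the claim to
\[
\int_DM^a\sigma^{-b}d\lambda<\infty,\qquad a:=\frac{\eta p}{2-p},\quad b:=\frac{2t-(d+2\eta)p}{2-p}.
\]
The assumption on $t$ means that $(2t-dp)/(2-p)>n$. So for small $\eta$ we have $3a\leq1$ and $b-3a>n$. Then $M^a\sigma^{-3a}\leq1+M^{1/3}/\sigma$, and
\[
\int_DM^a\sigma^{-b}d\lambda\leq\int_D\sigma^{3a-b}d\lambda+\int_DM^{1/3}d\mu<\infty.
\]

For the space \eqref{eq:type2} the weight $\phi$ is moderate. Let $F\in R_k$. Apply the sub-mean value inequality to $|F|^{2/(3k)}$ on the ball with center $z$ and radius $\delta(z)^C/2$. Since $\sigma\leq\delta^{-2}$, this gives
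\[
|F|^{2/k}e^{-\phi}\leq C_F\,\delta^{-N},
\]
where $N$ depends neither on $F$ nor on $k$. Hence $M\leq C_\psi\delta^{-N}$, and any $\eta\leq1/2$ with $(N+4)\eta\leq\alpha$ will do.
\end{proof}

\begin{lemma}\label{lem:dbar}
Let $\psi\in\WW$, $\|\psi\|\leq\eta\leq1/2$, $0\leq t\leq d+\eta$ and $\nu(w)=0$. Assume that
\[
w\in\NN(\psi+t\log|z-w|^2)\quad\text{and}\quad\NN(\psi)\subset\{w\}\ \text{ near }w.
\]
Then there is an $f\in\OO(D)$ satisfying \eqref{eq:target} such that $f(w)=1$ and $f=0$ on $\NN(\psi)\setminus\{w\}$.
\end{lemma}

\begin{proof}
Put $u:=\widehat\psi+t\log|z-w|^2$. Then $\NN(u)\supset\NN(\psi)\cup\{w\}$. By Lemma~\ref{lem:generators} and (S), there is a ball around $w$ in $D$ which meets $\NN(u)$ only at $w$ and on which $e^{-\phi}$ is integrable. Let $\chi$ be smooth, compactly supported in this ball, and equal to $1$ near $w$.

By (H) there is a $v$ with $\bar\partial v=\bar\partial\chi$ and $\int_D|v|^2e^{-u}\sigma^{-\eta}d\lambda<\infty$. Near each point of $\NN(u)$ the function $v$ is holomorphic, so it vanishes at that point. Thus $f:=\chi-v$ is holomorphic and takes the required values. The bound \eqref{eq:target} holds for $v$ by \eqref{eq:growth}, and for $\chi$ because $M_\psi\geq1$.
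\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta$ as in Lemma~\ref{lem:space}.

(i) For $d=n$ the statement follows from (S), (BS) and Lemma~\ref{lem:space}. Let $d<n$ and take $\psi$ from Proposition~\ref{prop:weight} with $S=\{w\}$. By Lemma~\ref{lem:cut}(b), for small $\tau>0$ the weight $(1-\tau)\psi$ satisfies the assumptions of Lemma~\ref{lem:dbar} with $t=d+\eta$. This gives $f\in\HH$ with $f(w)=1$.

(ii) We choose points $w_j\in E_d$ and weights $\psi_j$ inductively. The point $w_j$ is taken outside the proper analytic set $\{\psi_1+\ldots+\psi_{j-1}=-\infty\}$. The weight $\psi_j$ is given by Proposition~\ref{prop:weight} for $S=\{w_j\}$, with $\|\psi_j\|<2^{-j}\eta$. The weights $\psi_1,\ldots,\psi_{j-1}$ are bounded near $w_j$. As in (i), Lemma~\ref{lem:dbar} therefore applies at $w_j$ to
\[
\psi_1+\ldots+\psi_{j-1}+(1-\tau)\psi_j.
\]
We obtain $f_j\in\HH$ with $f_j(w_j)=1$ and $f_j(w_i)=0$ for $i<j$. These functions are linearly independent.

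(iii) Let $S\subset E_0$ be finite and non-empty. Proposition~\ref{prop:weight} with $d=0$ and Lemma~\ref{lem:dbar} with $t=0$ give $w\in S$ and $f\in\HH$ such that $f(w)=1$ and $f=0$ on $S\setminus\{w\}$. By induction on the number of points, $\HH$ interpolates on $S\setminus\{w\}$. Adding multiples of $f$, we see that it interpolates on $S$.
\end{proof}

\section{On the dimension of weighted Bergman spaces}

We begin with the characterization announced in the Introduction. It applies in particular to $\phi=0$.

\begin{theorem}\label{thm:criterion}
Let $D\subset\CC^n$ be a pseudoconvex domain and let $\phi$ be a moderate plurisubharmonic function on $D$. Put $\HH_\alpha:=\OO(D)\cap L^2(e^{-\phi}\delta^\alpha\lambda)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There are no exceptional curves.
\item[(b)] For every $\alpha>0$ the space $\HH_\alpha$ interpolates on all finite subsets of $D$.
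\item[(c)] For some $\alpha>0$ the space $\HH_\alpha$ interpolates on all finite subsets of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}(iii) shows that (a) implies (b), and (b) clearly implies (c). By the sub-mean value inequality, every $f\in\HH_\alpha$ satisfies
\begin{equation}\label{eq:pointwise}
|f|^2\leq C_f\,e^{\phi}\delta^{-N},
\end{equation}
with $N$ independent of $f$.

Suppose that $X$ is an exceptional curve, with $P$ and $s$ as in \eqref{eq:exceptional}. Since $\phi$ is finite, $s$ has no zeros on $X_P$. By \eqref{eq:pointwise}, $f/s$ extends to a meromorphic function on the compact normalization of $X$. Its poles lie in a fixed finite set and have bounded order. So the restriction of $\HH_\alpha$ to the infinite set $X_P$ is finite dimensional, and (c) fails.
\end{proof}

The next statement shows how fragile finite dimensional Bergman spaces are. It follows at once from Theorem~\ref{thm:main}(iii) with $\phi=0$.

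\begin{corollary}\label{cor:dichotomy}
Let $D\subset\CC^n$ be a pseudoconvex domain. If $L^2_{h,\alpha}(D)$ has finite dimension $N\geq0$ for some $\alpha>0$, then all but at most $N$ points of $D$ lie on algebraic curves contained in $D$ up to a finite set.
\end{corollary}

In one variable, a moderate weight of infinite Riesz mass has an infinite dimensional Fock space; see \cite{Roz-Shi 2006} for more general results. In several variables we get the following counterpart.

\begin{corollary}\label{cor:fock}
Let $\phi$ be a moderate plurisubharmonic function on $\CC^n$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\int_Xdd^c\phi=\infty$ for every algebraic curve $X\subset\CC^n$.
\item[(b)] For every $\varepsilon>0$ the entire functions with
\[
\int_{\CC^n}|f|^2e^{-\phi}(1+|z|^2)^{-\varepsilon}d\lambda<\infty
\]
interpolate on all finite sets.
\item[(c)] The same holds for some $\varepsilon>0$.
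\end{enumerate}
\end{corollary}

\begin{proof}
Here $\delta=\sigma^{-1/2}$. We normalize $dd^c$ so that $dd^c\log|\zeta|^2$ is the unit mass at $0$, and we write $[z]$ for the unit mass at $z$. Functions on an irreducible curve $X$ are lifted to its normalization, which is a compact Riemann surface $\Sigma$ with finitely many points $a_i$ removed.

If $X$ is exceptional, then $\phi-\log|s|^2$ is subharmonic off a finite subset of $\Sigma$ and has at most logarithmic growth at the points of that subset. So its mass is finite, and so is the mass of $\phi$. By Theorem~\ref{thm:criterion}, (a) implies (b), and (b) implies (c).

Now let $\phi$ have finite mass on $X$. By \eqref{eq:pointwise}, the functions $f$ in (c) satisfy $\log|f|^2\leq u+C_f$, where $u=\phi+N\log\sigma$ has finite mass $m$ on $X$. Suppose that $f\not\equiv0$ on $X$ and that $f$ vanishes at $q>m$ points $z_1,\ldots,z_q$ of the normalization. Solve on $\Sigma$ the equation
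\[
dd^cv=dd^cu-\sum_j[z_j]+(q-m)[a_1],
\]
where $dd^cu$ is extended by zero. Then $\log|f|^2-u+v$ defines a subharmonic function off the points $a_i$. It is bounded above near these points and tends to $-\infty$ at $a_1$. This is impossible on a compact surface. So $f$ has at most $m$ zeros on $X$ unless it vanishes there identically, and (c) fails.
\end{proof}

There are also consequences for spaces without a weight.

\begin{corollary}\label{cor:Lp}
Let $D\subset\CC^n$ be a pseudoconvex domain with $\int_D\sigma^\tau d\lambda<\infty$ for some $\tau>0$. Assume that infinitely many points of $D$ lie on no curve exceptional for $\phi=0$. Then $\OO(D)\cap L^p(D)$ is infinite dimensional for every $0<p<2$.

The integrability assumption holds for every pseudoconvex balanced domain of finite volume.
\end{corollary}

\begin{proof}
Let $p<q<2$ and $t:=n(2-q)$. By Theorem~\ref{thm:main}(iii), the functions $f\in\OO(D)$ with $\int_D|f|^q\sigma^{-t}d\lambda<\infty$ form an infinite dimensional space. If $q$ is so close to $2$ that $tp/(q-p)\leq\tau$, they belong to $L^p(D)$ by the H\"older inequality.

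Let $D$ be balanced with Minkowski function $h$. Its volume is finite exactly when $h^{-2n}$ is integrable on the unit sphere, that is, locally integrable on $\CC^n\setminus\{0\}$. Since $\log h$ is plurisubharmonic, the openness theorem \cite{Ber 2013} shows that $h^{-2n-2\tau}$ has the same property for some $\tau>0$. This means that $\int_D|z|^{2\tau}d\lambda<\infty$.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

In all three examples $\phi=0$.

\begin{example}
\textit{The exponent $d$ cannot be lowered.} For $D=\CC^d\times\DD^{n-d}$, $d\geq1$, we have $d(w)=d$ at every point. Suppose that $\int_D|f|^2\sigma^{-t}\delta^\alpha d\lambda<\infty$ with $t+\alpha/2\leq d$. The spherical means of $|f|^2$ on each slice $\CC^d\times\{z'\}$ are non-decreasing, and the weight is not integrable on such a slice. Hence $f\equiv0$.
\end{example}

\begin{example}
\textit{One cannot take $\alpha=0$.} Let $D=\{z\in\CC^2:|z_2-e^{z_1}|<1\}$. On an irreducible algebraic curve contained in $D$ up to a finite set, the bounded function $z_2-e^{z_1}$ would be constant. This is impossible, so there are no exceptional curves. Thus $L^2_{h,\alpha}(D)$ interpolates on all finite sets for every $\alpha>0$. On the other hand, $D$ is biholomorphic to $\CC\times\DD$, and so $L^2_h(D)=\{0\}$.
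\end{example}

\begin{example}
\textit{One cannot take $p=2$ in \eqref{eq:typep}.} The domain $D=(\CC\setminus\mathbb Z)^n$ has no exceptional curves, since a non-constant coordinate on an algebraic curve omits only finitely many values. A function $f\in\OO(D)$ with $\int_D|f|^2\sigma^{-t}d\lambda<\infty$ extends to an entire function, so it vanishes identically if $t\leq n$. Note that the pluricomplex Green function of this domain is identically $-\infty$.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} says nothing about the endpoint $\alpha=0$. In particular, it does not decide the problem of Wiegerinck for pseudoconvex balanced domains of arbitrary dimension, to which the results of \cite{Blo-Zwo 2018} lead. Corollary~\ref{cor:Lp} reaches every $p<2$, but not $p=2$.
\end{remark}

\begin{remark}
The last example leaves the following question open. Assume that $X\setminus D$ is non-polar in $X$ for every algebraic curve $X$ through $w$. Is there, for every $\varepsilon>0$, an $f\in\OO(D)$ with $f(w)=1$ and $\int_D|f|^2\sigma^{-\varepsilon}d\lambda<\infty$? For $n=1$ this follows from Carleson's theorem.
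\end{remark}

\begin{thebibliography}{Nin-Zha-Zho 2016}

\bibitem[Ang-Siu 1995]{Ang-Siu 1995} {\sc U. Angehrn, Y.-T. Siu}, {\sl Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995), 291--308.

\bibitem[Ber 2013]{Ber 2013} {\sc B. Berndtsson}, {\sl The openness conjecture for plurisubharmonic functions}, arXiv:1305.5781.

\bibitem[Ber-Pau 2010]{Ber-Pau 2010} {\sc B. Berndtsson, M. P\u aun}, {\sl Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[Bha-Gan-Nan 2026]{Bha-Gan-Nan 2026} {\sc S. Bhat, S. Ganguly, A. K. Nandi}, {\sl Strongly pseudoconvex domains with finite dimensional $p$-Bergman spaces}, arXiv:2611.00501.

\bibitem[Bha-Nan 2025]{Bha-Nan 2025} {\sc S. Bhat, A. K. Nandi}, {\sl On the dimension of the $p$-Bergman spaces}, arXiv:2510.10098.

\bibitem[Blo-Zwo 2018]{Blo-Zwo 2018} {\sc Z. B\l ocki, W. Zwonek}, {\sl Generalizations of the higher dimensional Suita conjecture and its relation with a problem of Wiegerinck}, arXiv:1811.02977.

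\bibitem[Bom 1970]{Bom 1970} {\sc E. Bombieri}, {\sl Algebraic values of meromorphic maps}, Invent. Math. 10 (1970), 267--287.

\bibitem[Car 1967]{Car 1967} {\sc L. Carleson}, {\sl Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

\bibitem[Dem 2000]{Dem 2000} {\sc J.-P. Demailly}, {\sl On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, in Complex analysis and geometry (Paris, 1997), Progr. Math. 188, Birkh\"auser, 2000, 47--82.

\bibitem[Dem 2012]{Dem 2012} {\sc J.-P. Demailly}, {\sl Analytic methods in algebraic geometry}, International Press, Somerville, 2012.

\bibitem[Dem-Kol 2001]{Dem-Kol 2001} {\sc J.-P. Demailly, J. Koll\'ar}, {\sl Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem[Gal-Har-Her 2017]{Gal-Har-Her 2017} {\sc A.-K. Gallagher, T. Harz, G. Herbort}, {\sl On the dimension of the Bergman space for some unbounded domains}, J. Geom. Anal. 27 (2017), 1435--1444.

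\bibitem[Juc 2012]{Juc 2012} {\sc P. Jucha}, {\sl A remark on the dimension of the Bergman space of some Hartogs domains}, J. Geom. Anal. 22 (2012), 23--37.

\bibitem[Nin-Zha-Zho 2016]{Nin-Zha-Zho 2016} {\sc J. Ning, H. Zhang, X. Zhou}, {\sl On $p$-Bergman kernel for bounded domains in $\mathbb C^n$}, Comm. Anal. Geom. 24 (2016), 887--900.

\bibitem[Ohs-Tak 1987]{Ohs-Tak 1987} {\sc T. Ohsawa, K. Takegoshi}, {\sl On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem[Pfl-Zwo 2017]{Pfl-Zwo 2017} {\sc P. Pflug, W. Zwonek}, {\sl $L_h^2$-functions in unbounded balanced domains}, J. Geom. Anal. 27 (2017), 2118--2130.

\bibitem[Roz-Shi 2006]{Roz-Shi 2006} {\sc G. Rozenblum, N. Shirokov}, {\sl Infiniteness of zero modes for the Pauli operator with singular magnetic field}, J. Funct. Anal. 233 (2006), 135--172.

\bibitem[Sko 1972]{Sko 1972} {\sc H. Skoda}, {\sl Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$}, Bull. Soc. Math. France 100 (1972), 353--408.

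\bibitem[Sko 1977]{Sko 1977} {\sc H. Skoda}, {\sl Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques}, S\'eminaire P. Lelong 1975/76, Lecture Notes in Math. 578, Springer, 1977, 314--323.

\bibitem[Tak 1998]{Tak 1998} {\sc S. Takayama}, {\sl Adjoint linear series on weakly $1$-complete K\"ahler manifolds I: global projective embedding}, Math. Ann. 311 (1998), 501--531.

\bibitem[Tak 1999]{Tak 1999} {\sc S. Takayama}, {\sl Nonvanishing theorems on an algebraic variety with large fundamental group}, J. Algebraic Geom. 8 (1999), 181--195.

\bibitem[Wie 1984]{Wie 1984} {\sc J. Wiegerinck}, {\sl Domains with finite-dimensional Bergman space}, Math. Z. 187 (1984), 559--562.

\bibitem[Yua 2026]{Yua 2026} {\sc Y. Yuan}, {\sl Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, arXiv:2610.21749.

\end{thebibliography}
\end{document}
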